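\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathbb P}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\ra}{\rightarrow}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\C}{\mathbb C}
\newcommand{\db}[1]{D^b(#1)}
\newcommand{\push}{{\bf R}}
\newcommand{\pull}{{\bf L}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}
\begin{center}
{\LARGE Braid group actions from the central fibre}

\vspace{0.2in}

{\large Claude. Autonomous unpublished manuscript}
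\end{center}

\vspace{0.15in}

{\small\begin{center} {\sc abstract} \end{center}
{\leftskip=30pt \rightskip=30pt
By a theorem of Szendr\H oi, a Dynkin configuration of rational curves on a K3
surface, or of ruled surfaces in a Calabi--Yau threefold, gives a braid group
action by derived equivalences over the deformation space of the variety. This
paper gives a short proof. A family of equivalences is determined by what its
central member does to points and to the structure sheaf, and every point lies
on a surface where the generators become products of inverse spherical twists.
Invertibility, the braid relations and the Weyl group action on the base all
follow. The argument treats all Dynkin types and all genera together, and needs
no assumption on the deformation theory.
\par}}

\section*{Introduction}

Type II string theory acquires a non-abelian gauge algebra on a K3 surface with
a du Val point, and on a Calabi--Yau threefold with a curve of such points.
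Szendr\H oi~\cite{eg} found a counterpart of this symmetry in the derived
category of the crepant resolution~$X$. The braid group of the relevant Dynkin
diagram acts on~$\db{X}$. When $X$ is deformed, the generators become
equivalences between different members of the family, related by the Weyl
group, and the braid relations persist \cite[Theorems 3.2 and 4.2]{eg}. The aim
of this paper is to give a simpler proof of this result, which appears below as
Theorem~\ref{main}.

The original proof, whose details are in~\cite{ar}, starts from the general
fibre. One identifies the composite kernels on the two sides of a braid
relation as structure sheaves, compares them at a general point of the base,
and specializes. This uses the simultaneous resolution of the whole $ADE$
singularity, and it needs a supply of deformations, so that a rational curve of
singularities requires a further gluing argument. Invertibility is a separate
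matter, for which \cite{eg} appeals to Horja~\cite{horja}. Braid relations in
related settings have since been proved by representation theory on the
Grothendieck--Springer resolution~\cite{br}, by categorical Lie algebra
actions~\cite{ck}, by window subcategories in type~$A$~\cite{ds}, and by
noncommutative methods for threefold flops~\cite{dw}.

I~argue in the opposite direction, starting from the central fibre. A relation
between families of functors holds near that fibre as soon as it holds on the
objects $\O_x$ and $\O_X$ of~$\db{X}$ (Corollary~\ref{test}). The generators
fix~$\O_X$, and their effect on $\O_x$ can be computed on a surface
through~$x$. What remains is the braid relation between two spherical twists,
on objects only, which takes a few lines. The kernel of a braid word is never
computed, the general fibre plays no part, and the only singularity that has to
be deformed is~$A_1$. The only equivalence taken from the literature is the
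twist in a $(-2)$-curve. In particular nothing is quoted from \cite{eg}
or~\cite{ar}, and the assumption of ``good deformation theory'' in
\cite[Proposition 4.1]{eg} is not needed.

The ingredients have precedents. The kernels, their relation to twists, and the
folding of braid groups are all in \cite{eg} and~\cite{ar}. So is restriction
to a surface, which is used there to prove faithfulness in some cases and to
guess the relations in a case excluded from the theorem. That flops restrict to
twists is also exploited in \cite{toda} and~\cite{ds}.
Proposition~\ref{rigid} is a relative form of a standard criterion
\cite[Corollary 5.23]{huy}. Its use is closest to \cite[Sections 1.4--1.5]{br},
where relations are lifted from positive characteristic to a localization of
the integers; for lifting invertibility from a special fibre, compare also
\cite{hms}. The construction of a reflection of the base from a flop goes back
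to \cite{at} and~\cite{bw}, and was used for symplectic varieties by
Markman~\cite{mar}. What I~add is the observation that these simple pieces
prove the whole theorem.

Section~\ref{sec!fold} recalls folding, and Section~\ref{sec!fam} proves the
test for equality of two families of functors. Section~\ref{sec!surf} contains
the computation on surfaces. The relative kernels are constructed, and the
theorem is proved, in Section~\ref{sec!CY}.

\section{Braid groups and folding}
\label{sec!fold}

The braid group $B_\Delta$ of a Dynkin diagram~$\Delta$ with labels $m_{ij}$
has a generator $R_i$ for each node, subject to
\begin{equation}\label{braid}
\underbrace{R_iR_j\ldots}_{m_{ij}}=\underbrace{R_jR_i\ldots}_{m_{ij}}
\qquad(i\neq j).
\end{equation}
Imposing $R_i^2=1$ as well gives the Weyl group~$W_\Delta$.

Let $\Gamma$ be an $ADE$ diagram, acted on by a group of symmetries none of
whose orbits contains two adjacent nodes. This excludes only the flip
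of~$A_{2k}$. The orbits are the nodes of the folded diagram~$\Delta$. For
orbits $i\neq j$, the subgraph of $\Gamma$ spanned by $i\cup j$ either has no
edges, or is a disjoint union of copies of one of $A_2$, $A_3$, $D_4$.
Accordingly $m_{ij}$ is $2$, $3$, $4$ or~$6$. The following is well known.

\begin{lemma}\label{fold}
The rule $R_j\mapsto\prod_{a\in j}R_a$ defines a homomorphism
$B_\Delta\ra B_\Gamma$.
\end{lemma}

\begin{proof}
Generators in different components of the subgraph commute, so it is enough to
check~(\ref{braid}) on one component of type $A_2$, $A_3$ or~$D_4$. The two
sides are then words of length $3$, $6$ or~$12$, which is the number of
positive roots. Both represent the longest element of the Weyl group, namely
$(13)$, $(14)(23)$ or~$-1$, so both are reduced. Reduced words for the same
element agree in the braid group \cite[IV.1.5, Proposition 5]{bou}.
\end{proof}

\section{Rigidity of relative kernels}
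\label{sec!fam}

Let $X$ be a smooth projective variety and $(S,0)$ a germ of a complex
manifold. Representatives of $S$ will be shrunk without comment. A {\em
deformation} of $X$ is a smooth proper map $\X\ra S$ with an identification
$X_0=X$. A {\em relative kernel} from a deformation $\X'$ to a deformation $\X$
is a bounded complex $K$ on $\X\times_S\X'$ with coherent cohomology. Its
derived restrictions $K_s$ give functors
\[
\Psi^{K_s}=\push p_{1*}\bigl(K_s\otimes^{\bf L}p_2^*(-)\bigr)\colon
\db{X'_s}\ra\db{X_s}.
\]
Convolution of kernels, written~$*$, commutes with base change and corresponds
to composition of functors. Call $K$ {\em invertible} if it has an inverse
under~$*$; all the $\Psi^{K_s}$ are then equivalences. I~write $K^\vee$ for the
derived dual, and $K^t$ for the kernel obtained by exchanging the factors.

\begin{proposition}\label{rigid}
Suppose that $\Psi^{K_0}(\O_x)\cong\O_x$ for all $x\in X$. Then $K$ is a line
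bundle on the graph of an isomorphism of deformations $\X'\ra\X$, and so is
invertible. If moreover $\Psi^{K_0}(\O_X)\cong\O_X$ and $H^1(X,\O_X)=0$, then
the line bundle is trivial.
\end{proposition}

\begin{proof}
The derived restriction of $K$ to $X\times\{x\}$ is~$\O_x$. Hence the support
of $K$ meets $X\times X$ exactly in the diagonal, and by properness it is
finite over~$\X'$. The perfect complex $\push p_{2*}K$ has derived fibre $\C$
at every $x\in X$, so it is a line bundle~$N$. Direct image by a finite map is
exact and faithful, so $K$ is a sheaf. If $G$ is the subspace defined by its
annihilator, the composite
\[
\O_{\X'}\ra p_{2*}\O_G\hookrightarrow{\mathcal End}(N)=\O_{\X'}
\]
is the identity. Thus $p_2\colon G\ra\X'$ is an isomorphism, and $K$ is the
line bundle $N$ on the graph of a map $\X'\ra\X$ over~$S$. This map is the
identity on~$X$, hence an isomorphism.

Finally $N|_X\cong\Psi^{K_0}(\O_X)$. If this is trivial and $H^1(X,\O_X)=0$, a
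trivializing section extends to $\X'$ by cohomology and base change.
\end{proof}

Now let $X$ be a projective K3 surface or Calabi--Yau threefold, so that
$\omega_X\cong\O_X$ and $H^1(X,\O_X)=0$. Let $\X\ra S$ be its Kuranishi family,
whose base is smooth by the Bogomolov--Tian--Todorov theorem. Since $X$ has no
vector fields, this family is universal: any deformation of $X$ over $S$ is
isomorphic to $\phi^*\X$ for a unique map $\phi\colon(S,0)\ra(S,0)$, and the
isomorphism is unique too.

Write $(U,\phi)$ for a relative kernel $U$ from $\phi^*\X$ to~$\X$. Such pairs
multiply by
\[
(U,\phi)\,(V,\psi)=(U*\phi^*V,\ \psi\circ\phi),
\]
and the product induces the functor $\Psi^{U_s}\circ\Psi^{V_{\phi(s)}}$
over~$s$.

\begin{corollary}\label{test}
Let $(U,\phi)$ and $(V,\psi)$ be relative kernels, with $U$ invertible. Suppose
that $\Psi^{U_0}(A)\cong\Psi^{V_0}(A)$ for $A=\O_X$ and for all $A=\O_x$. Then
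$\phi=\psi$ and $U\cong V$.
\end{corollary}

\begin{proof}
By Proposition~\ref{rigid}, $U^{-1}*V$ is the structure sheaf of the graph of
an isomorphism of deformations $\psi^*\X\ra\phi^*\X$. By universality
$\phi=\psi$ and the isomorphism is the identity.
\end{proof}

\section{Surfaces with $(-2)$-curves}
\label{sec!surf}

Let $Y$ be a smooth connected projective surface, $E\subset Y$ a smooth
rational curve with $E^2=-2$, and $\E=\O_E(-1)$. Then
\[
\E\otimes\omega_Y\cong\E,\qquad \E^\vee\cong\E[-1],\qquad
\push\!\Hom(\E,\E)\cong\C\oplus\C[-2].
\]
The {\em twist} $T_\E$ is the functor whose kernel is the cone of the
evaluation map $\E\boxtimes\E^\vee\ra\O_{\Delta_Y}$, where $\Delta_Y$ is the
diagonal. It sends an object $A$ to the cone of
$\push\!\Hom(\E,A)\otimes\E\ra A$. In particular $T_\E(\E)\cong\E[-1]$. I~use
the fact that $T_\E$ is an equivalence (\cite[Proposition 2.10]{st},
\cite[Proposition 8.6]{huy}).

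The next two lemmas are due to Seidel--Thomas~\cite{st} and to
Szendr\H oi~\cite[Lemma 4.6]{ar} respectively. I~include proofs in the form
needed here.

\begin{lemma}\label{twists}
Let $E,E'$ be $(-2)$-curves with twists $T,T'$. On isomorphism classes of
objects, $TT'=T'T$ if the curves are disjoint, and $TT'T=T'TT'$ if
$E\cdot E'=1$.
\end{lemma}

\begin{proof}
For an autoequivalence~$\Phi$, the description by cones gives
$\Phi T_{\E'}(A)\cong T_{\Phi(\E')}\Phi(A)$. If the curves are disjoint, take
$\Phi=T$, which fixes~$\E'$. If $E\cdot E'=1$, then
$\push\!\Hom(\E,\E')\cong\C[-1]$, so $T(\E')$ is the non-split extension
\[
0\ra\E'\ra T(\E')\ra\E\ra0.
\]
The connecting map $\Ext^1(\E',\E)\ra\Ext^2(\E',\E')$ is an isomorphism by
Serre duality. So $\push\!\Hom(\E',T(\E'))\cong\C$, spanned by the inclusion,
and $T'T(\E')\cong\E$. Now take $\Phi=T'T$.
\end{proof}

\begin{lemma}\label{inverse}
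Let $E_1,\ldots,E_k$ be disjoint $(-2)$-curves with twists $T_1,\ldots,T_k$,
and let $Z=\Delta_Y\cup\bigcup_a E_a\times E_a$ with its reduced structure.
Then $\O_Z$ is the kernel of $T_1^{-1}\cdots T_k^{-1}$.
\end{lemma}

\begin{proof}
Let $k=1$, and let $K$ be the kernel of~$T_\E^{-1}$. Convolve the triangle
defining the twist with~$K$. Since
$T_\E^{-1}(\E)\boxtimes\E^\vee\cong\E\boxtimes\E$, the result is an exact
sequence
\[
0\ra\E\boxtimes\E\ra K\ra\O_{\Delta_Y}\ra0.
\]
It does not split, because an invertible kernel has only scalar endomorphisms.
The ideal of $\Delta_Y$ in $Z$ is
$\O_{E\times E}(-\Delta_E)\cong\E\boxtimes\E$, so $\O_Z$ is another non-split
extension of the same sheaves. But Serre duality and adjunction give
\[
\Ext^1(\O_{\Delta_Y},\E\boxtimes\E)^*\cong
\Ext^3(\E\boxtimes\E,\O_{\Delta_Y})\cong\Ext^3_Y(\E,\E^\vee)\cong\C.
\]
Hence $K\cong\O_Z$.

If $Z$ and $Z'$ belong to disjoint sets of curves, then near each point of $Y$
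one of them projects isomorphically to~$Y$. So the fibre product
$Z\times_YZ'$ is Tor-independent and maps isomorphically onto $Z\cup Z'$. Thus
$\O_Z*\O_{Z'}\cong\O_{Z\cup Z'}$, which gives the general case.
\end{proof}

\section{K3 surfaces and Calabi--Yau threefolds}
\label{sec!CY}

The setting is that of \cite[Sections 3 and 4]{eg}. Let $X$ be a projective K3
surface or Calabi--Yau threefold, of dimension~$n$. Let $f\colon X\ra\bar X$ be
the crepant resolution of a projective variety whose singular locus $B$ is a
point if $n=2$ and a smooth curve if $n=3$. The singularities are of uniform
$ADE$ type~$\Gamma$: analytically near each point of~$B$, the map $f$ is the
minimal resolution of a du Val singularity, multiplied by a disc if $n=3$.
Monodromy along $B$ acts on~$\Gamma$. As in~\cite{eg}, the flip of $A_{2k}$ is
excluded. The exceptional divisors are then $\P^1$-bundles $D_j\ra B_j$ over
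unramified covers of~$B$, indexed by the nodes of the folded diagram~$\Delta$.

Let $f_j\colon X\ra\bar X_j$ be the analytic contraction of the rulings
of~$D_j$, so that $\bar X_j$ has uniform $A_1$ singularities along~$B_j$. Put
\[
Z_j=\Delta_X\cup(D_j\times_{B_j}D_j)\subset X\times X
\]
with its reduced structure, and let $\Psi_j$ be the functor with
kernel~$\O_{Z_j}$. Let $\X\ra S$ be the Kuranishi family of~$X$.

The first statement defines the families of functors. It concerns one node at a
time, and amounts to Atiyah's flop~\cite{at} with parameters.

\begin{proposition}\label{flop}
For each node $j$ there are a map $r_j\colon(S,0)\ra(S,0)$, a flat deformation
$\bar\X_j\ra S$ of~$\bar X_j$, and two morphisms
\[
\X\longrightarrow\bar\X_j\longleftarrow r_j^*\X
\]
over $S$ extending~$f_j$, whose fibre product $\cZ_j$ is flat over $S$ with
central fibre~$Z_j$.
\end{proposition}

\begin{proof}
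A morphism $g$ of compact complex spaces with $g_*\O=\O$ and $R^1g_*\O=0$
extends to a morphism of their Kuranishi families \cite[Proposition 11.4]{km}.
This gives the first map $F\colon\X\ra\bar\X_j$. By base change and Nakayama's
lemma, $\push F_*\O_\X=\O_{\bar\X_j}$. The exponential sequence then shows that
line bundles near a fibre $\P^1$ of $F$ are classified by their degree.

{\em Local form.} Work near a ruling of~$D_j$, and let $t$ be a coordinate on
$B_j$ (omitted if $n=2$). I~claim that for some function $h(t,s)$ with
$h(t,0)=0$,
\begin{equation}\label{model}
\X=\{M\ell=0,\ \tr M=h\},\qquad \bar\X_j=\{\det M=0,\ \tr M=h\}.
\end{equation}
Here $M$ is a $2\times2$ matrix, $\ell\subset\C^2$ is a line, and $F$
forgets~$\ell$.

For $s=0$ this is the usual resolution of the $A_1$ singularity. There $\ell$
is the kernel of a surjection $\O^2\ra L$ onto a line bundle of degree one, and
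$M$ is the composite of this with a map $L\ra\O^2$. Extend $L$ to~$\X$. As
$R^1f_{j*}L^k=0$ for $k\geq-1$, sections of these powers extend by base change.
So $t$, $\ell$ and $M$ extend to~$\X$, still with $M\ell=0$. The functions
$(M,t,s)$ embed $\bar\X_j$ locally, and $\tr M$ vanishes for $s=0$. Therefore
\[
\tr M=h(t,s)+\tr(PM),
\]
where $h$ and the matrix of functions $P$ vanish for $s=0$. Replacing $M$ by
$(1-P)M$ achieves $\tr M=h$. Now $\X$ and $\bar\X_j$ map to the spaces on the
right of the two equations~(\ref{model}). These are maps of flat families, and
isomorphisms for $s=0$, which proves the claim.

{\em The second resolution.} In such a chart, put
\[
\X^+=\{\im M\subset\ell',\ \tr M=h\},
\]
where $\ell'\subset\C^2$ is again a line. This is smooth over~$S$. For $s=0$ it
coincides with~$X$, because for a traceless matrix the conditions
$\im M\subset\ell'$ and $M\ell'=0$ are equivalent.

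To see that these spaces glue, let $e=(1,0)\in\C^2$. Then $\X^+$ is the closure
of the graph of $\ell'=\C\cdot Me$, that is, the blowup of $\bar\X_j$ along
$\{Me=0\}$. This subspace is the isomorphic image of the divisor $\{\ell=\C e\}$
in~$\X$, so its ideal is isomorphic to~$F_*L^{-1}$. On the overlap of two
charts, both choices of $L$ have degree one on every contracted curve, so they
are isomorphic locally over~$\bar\X_j$. Isomorphic ideals have the same blowup.
Away from the charts $F$ is an isomorphism, and there I~take $\X^+=\X$. The
result is a deformation $\X^+$ of $X$ with a map to~$\bar\X_j$, and
$\X^+\cong r_j^*\X$ for a unique~$r_j$.

{\em The fibre product.} The conditions $M\ell=0$ and $\im M\subset\ell'$
define the total space of the line bundle $\Hom(\C^2/\ell,\ell')$ on
$\P^1\times\P^1$. On it, $\tr M$ vanishes to first order along $\{\ell=\ell'\}$
and $\{M=0\}$, and nowhere else. Hence the hypersurface $\cZ_j=\{\tr M=h\}$ is
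flat over~$S$, with central fibre~$Z_j$.
\end{proof}

Set $U_j=\O_{\cZ_j}$, and let $\Psi_{j,s}$ be the functors of the relative
kernel $(U_j,r_j)$. By flatness, the kernel of $\Psi_{j,s}$ is the structure
sheaf of $X_s\times_{\bar X_{j,s}}X_{r_j(s)}$, as in~\cite{eg}, and
$\Psi_{j,0}=\Psi_j$.

\begin{theorem}\label{main}
For a suitable small representative of the germ~$S$, the following hold.
\begin{enumerate}
\item Each $(U_j,r_j)$ is invertible. Thus for every $s\in S$ there is a
Fourier--Mukai equivalence
\[
\Psi_{j,s}\colon\db{X_{r_j(s)}}\stackrel{\sim}\longrightarrow\db{X_s}.
\]
\item The $(U_j,r_j)$ satisfy the braid relations of~$\Delta$. Thus for
$i\neq j$ and every $s\in S$, the two functors below have the same source, and
\[
\underbrace{\Psi_{i,s}\circ\Psi_{j,r_i(s)}\circ\ldots}_{m_{ij}}\cong
\underbrace{\Psi_{j,s}\circ\Psi_{i,r_j(s)}\circ\ldots}_{m_{ij}}.
\]
\item The maps $r_j$ generate an action of $W_\Delta$ on~$S$.
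\end{enumerate}
So $B_\Delta$ acts on~$\db{X}$, and the action extends over $S$ to one by
families of equivalences, covering the action of~$W_\Delta$.
\end{theorem}

\begin{proof}
The two components of $Z_j$ give an exact sequence
\begin{equation}\label{mv}
0\ra\O_{Z_j}\ra\O_{\Delta_X}\oplus\O_{D_j\times_{B_j}D_j}\ra
\O_{\Delta_{D_j}}\ra0.
\end{equation}
Applying $\push p_{1*}$ shows that $\Psi_j(\O_X)\cong\O_X$.

Next fix $x\in X$, and choose a smooth surface
$\iota\colon Y\hookrightarrow X$ through $x$ as follows. If $n=2$, take $Y=X$.
If $n=3$, take the preimage of a general hyperplane section of $\bar X$
through~$f(x)$. By Bertini's theorem the section is smooth away from $B$ and
transversal to~$B$. By the local product structure, $Y$ is then smooth and
transversal to every~$D_j$. In both cases the rulings contained in $Y$ are
$(-2)$-curves forming disjoint copies of~$\Gamma$, and $D_j\cap Y$ consists of
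the curves of the orbit $j$ in each copy. Let $\Phi_j$ be the product of the
inverse twists in the curves of $D_j\cap Y$. By Lemmas~\ref{twists}
and~\ref{fold}, the $\Phi_j$ satisfy the braid relations of $\Delta$ on
isomorphism classes of objects.

The three smooth subvarieties in~(\ref{mv}) are transversal to $X\times Y$, and
their intersections with it lie in $Y\times Y$. Restricting the sequence gives
\[
\pull(1\times\iota)^*\O_{Z_j}\cong(\iota\times1)_*\O_Z,
\]
where $\O_Z$ is the kernel of $\Phi_j$ from Lemma~\ref{inverse}. As $\omega_X$
is trivial, Grothendieck duality turns this into
\[
\pull(1\times\iota)^*\O_{Z_j}^\vee[n]\cong
(\iota\times1)_*\bigl(\O_Z^\vee\otimes p_1^*\omega_Y[2]\bigr).
\]
Since $Z$ is symmetric, the complex in brackets is the kernel of the right
adjoint of~$\Phi_j$ \cite[Proposition 5.9]{huy}, which is~$\Phi_j^{-1}$. So if
$\Psi_j'$ denotes the functor with kernel $\O_{Z_j}^\vee[n]$, then
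\begin{equation}\label{slice}
\Psi_j\circ\iota_*\cong\iota_*\circ\Phi_j,\qquad
\Psi_j'\circ\iota_*\cong\iota_*\circ\Phi_j^{-1}.
\end{equation}
All three assertions now follow, because $\O_x=\iota_*\O_x$.

(i) Let $V=(U_j^\vee[n])^t$. Since $Z_j$ is symmetric, $V$ induces $\Psi_j'$ on
the central fibre. By~(\ref{slice}), both $\Psi_j\Psi_j'$ and $\Psi_j'\Psi_j$
fix every~$\O_x$. By Proposition~\ref{rigid}, $U_j*V$ and $V*U_j$ are
invertible, and hence so is~$U_j$.

(ii) On the central fibre, both sides of a braid relation fix~$\O_X$. They
agree on every $\O_x$ by~(\ref{slice}) and the relation between $\Phi_i$
and~$\Phi_j$. By Corollary~\ref{test}, they have the same map on the base and
isomorphic relative kernels.

(iii) The $r_j$ satisfy the braid relations by~(ii). Since $Z_j$ is symmetric,
$(U_j,r_j)^2$ and $(U_j*U_j^t,{\rm id}_S)$ have the same central fibre. So
$r_j^2={\rm id}_S$ by Corollary~\ref{test}.

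The base has been shrunk only finitely often. The action of the finite group
$W_\Delta$ on the germ is linear in suitable coordinates, so all the statements
hold on any sufficiently small invariant ball.
\end{proof}

\begin{remark}
By Corollary~\ref{test}, $(U_j,r_j)$ is the only relative kernel with central
fibre~$\O_{Z_j}$. So neither the functors nor the action on the base depend on
the construction, and they agree with those of~\cite{eg} whenever the latter
are defined. The genus of $B$ did not enter the proof: the function $h$
in~(\ref{model}) is allowed to vanish identically, as it does when $D_j$
survives in all deformations.
\end{remark}

\begin{remark}
For a K3 surface, \cite[Theorem 3.2]{eg} is stated over a lattice-polarized
family, with $r_j$ defined by the reflection
$\omega\mapsto\omega+(D_j\cdot\omega)D_j$ of~$H^2(X,\C)$. This form follows
directly. The cycles $\cZ_{j,s}$ vary in a flat family, so they all have the
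class $[\Delta_X]+[D_j\times D_j]$, which acts on $H^2$ as that reflection.
Being analytic, they carry the period of $X_{r_j(s)}$ to that of~$X_s$. By the
local Torelli theorem, $r_j$ is therefore the reflection acting on periods. In
particular $W_\Delta$ preserves the locus in $S$ where a given sublattice of
the Picard group, orthogonal to all the~$D_j$, stays algebraic, and
Theorem~\ref{main} restricts to this locus.
\end{remark}

\end{document}
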